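\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsfonts,amssymb,amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bl}{{\boldsymbol l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\proofend}{\hfill$\blacksquare$\bigskip}

\begin{document}
\title{On the computation and positivity of\\ Welschinger invariants of descendant type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

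\begin{abstract}
We give a closed formula for the signed number of real rational curves on a real del Pezzo
surface that have contacts of prescribed odd orders with generic real arcs. It expresses this
number through counts with simple real points and counts of complex curves. For the plane and two
or more real arcs of orders at most $11$, we determine exactly which invariants vanish, and prove
that the others are positive and logarithmically equivalent to the numbers of complex solutions.
The bound $11$ is optimal. For example, $m$ generic real points with prescribed tangents and
curvatures, together with two further points, are interpolated by at least $m!$ real rational
curves of degree $m+1$.
\end{abstract}

\section*{Introduction}

Welschinger's signed count of real rational curves \cite{W} produces real solutions of an
interpolation problem only if one can show that it is not zero. For real point constraints in the
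plane this was done by Itenberg, Kharlamov and Shustin, who also found that the real and the complex
counts grow at the same rate in the logarithmic scale \cite{IKS1,IKS2}. See \cite{IKS4} for other
del Pezzo surfaces.

Shustin \cite{Sh} replaced the points by arcs. He proved that the signed count is invariant when
the real arcs have order $1$ or $3$, conjectured the same for all odd orders, and observed that even
orders must be excluded. He computed the case of arithmetic genus one, and left open the general
computation and the quantitative properties of the invariants. Their complex counterparts were
computed recursively by McDuff and Siegel \cite{MS}.

In this paper we eliminate the real tangency conditions by a closed formula (Theorem \ref{t1}), and
deduce positivity and abundance statements (Theorem \ref{t2}). The formula holds for all odd orders,
so the invariance conjectured in \cite{Sh} comes as a by-product.

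The method is to fix all the constraints except the last coefficient of one real arc, and to send
this coefficient to infinity. Specializing one constraint at a time is in the tradition of
\cite{CH}, and our bifurcations at finite values of the coefficient are among those studied in
\cite{Sh,IKS3}. The new point is the outcome at infinity. The cuspidal curves and the pairs of real
curves with even contacts, whose counts are not invariant, cancel, and a quadratic recursion remains.
Section \ref{s2} describes the degenerations, Section \ref{s3} derives and solves the recursion, and
Section \ref{s4} contains examples.

\section{Invariants}\label{s1}

Let $X$ be a real del Pezzo surface with canonical class $K$, let $F$ be a connected component of
$\R X$, and let $\varphi\in H_2(X\setminus F;\Z/2)$ be conjugation-invariant. If $K^2=1$, we assume
that $|-K|$ contains no cuspidal curve, which holds for a generic $X$.

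An {\it arc} at $z\in X$ is a smooth curve germ, which we write as $\{y=0\}$ in local coordinates
$x,y$ centered at $z$. A map $f:\PP^1\to X$ {\it matches it with order $k$} at a marked point $p$ if
$f(p)=z$ and $\ord_p(y\circ f)\ge k$. Thus, order $1$ prescribes a point, and order $3$ prescribes a
point, a tangent and a curvature.

Take a real divisor class $D$, positive odd integers $\bk=(k_1,\dots,k_r)$, $r\ge1$, and positive
integers $\bl=(l_1,\dots,l_m)$, $m\ge0$, such that
\begin{equation}\sum k_i+2\sum l_j=-KD-1\ .\label{dim}\end{equation}
Choose generically $r$ real arcs centered in $F$ and $m$ pairs of conjugate arcs centered outside
$\R X$. Consider the marked maps of class $D$, birational onto the image, that match the real arcs
with orders $k_i$ and both arcs of the $j$-th pair with order $l_j$. There are finitely many of them
up to isomorphism, and they are immersions (Lemma \ref{l2}). For a real one, let $C_+$ be the image
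of a half of $\PP^1\setminus\R\PP^1$, let $\mu(f)\in\Z/2$ be the intersection number of this open half
with $\R X$, and put
$$w(f)=(-1)^{\mu(f)+C_+\circ\varphi}\ .$$
This is the sign of \cite{Sh}; for a nodal curve, $\mu$ counts the solitary nodes. Denote by
$W_D(\bk;\bl)$ the sum of these signs. Denote by $N_E(n_1,\dots,n_s)$ the number of complex marked
birational maps of class $E$ matching $s$ generic complex arcs with orders $n_i$, where
$\sum n_i=-KE-1$. Both numbers are set to zero when the dimension condition fails.

We use the following known fact: {\it $W_D(1^r;\bl)$ does not depend on the generic constraints.}
For nef and big classes this is contained in \cite[Theorem 1]{Sh}. The only other classes that admit
solutions are fibers of conic bundles, with one point constraint, and they are covered by \cite{IKS3}.

Introduce formal variables $Q^D$ and $v_1,v_2,\dots$, and put $v_\bl=v_{l_1}\cdots v_{l_m}/m!$.
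Summing over ordered sequences $\bl$, define
$$\Lambda(u)=\sum_{D,\ \bl,\ r\ge1}W_D(1^r;\bl)\,Q^Dv_\bl\,\frac{u^{r-1}}{(r-1)!}\ ,$$
$$\gamma_l=\frac l2\sum_{E,\ \bl}(-1)^{E\overline E+1+E\circ\varphi}\,2^m
N_E(l,l_1,\dots,l_m)\,Q^{E+\overline E}v_\bl\ ,\qquad l\ge1\ .$$
Here $E$ runs over all divisor classes, and $\overline E$ is the class of the conjugate divisor.
Finally, define polynomials $P_1=\lambda$, $P_3=\lambda^2/2+\gamma_1,\ \dots$ by
\begin{equation}\sum_{j\ge0}P_{2j+1}(\lambda)h^{j+1}
=1-\Big(1-2\lambda h-2\sum_{l\ge1}\gamma_lh^{l+1}\Big)^{1/2}\ .\label{P}\end{equation}

\begin{theorem}\label{t1}
For any odd $k_1,\dots,k_r$ with $r\ge2$, and any generic constraints,
\begin{equation}\sum_{D,\ \bl}W_D(\bk;\bl)\,Q^Dv_\bl=
\frac{d^{\,r-2}}{du^{r-2}}\Big(\Lambda'(u)\prod_{i=1}^rP'_{k_i}(\Lambda(u))\Big)\Big|_{u=0}\ .
\label{main}\end{equation}
For $r=1$, the left-hand side equals $P_{k_1}(\Lambda(0))$.
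\end{theorem}

For plane curves of degree $d$, with $\varphi=0$ and $m=0$, we write $W_d(\bk)$ and $N_d(\bk)$.
We let $W_d=W_d(1^{3d-1})$ be the usual Welschinger invariant.

\begin{theorem}\label{t2}
Let $k_1,\dots,k_r$, $r\ge2$, be positive odd integers with sum $3d-1$. Let $r_+$ and $r_-$ be the
numbers of those congruent to $1$ and to $-1$ modulo $6$, respectively.

(1) If $r_+-r_-<2$, then $W_d(\bk)=0$.

(2) If $r_+-r_-\ge2$ and $\max k_i\le11$, then $e=(r_+-r_-+1)/3$ is a positive integer, and
\begin{equation}W_d(\bk)\ \ge\ (r-2)!\,\frac{W_e}{(3e-3)!}\ >\ 0\ .\label{low}\end{equation}
Moreover, uniformly in all such $\bk$,
$$\log W_d(\bk)=r\log d+O(d)\ ,\qquad \log N_d(\bk)=r\log d+O(d)\ .$$

(3) The bound $11$ cannot be raised, since $W_5(13,1)=-1$.
\end{theorem}

On the hyperboloid, imaginary points can be allowed in any number.

\begin{theorem}\label{t3}
Let $X=\PP^1\times\PP^1$ with the product real structure, $\varphi=0$, and let $D$ be ample. If
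$r\ge2$, all $k_i\in\{1,3\}$, all $l_j=1$, and (\ref{dim}) holds, then $W_D(\bk;\bl)>0$.
\end{theorem}

\begin{remark}\rm
(1) Formula (\ref{main}) solves a hierarchy of Hopf equations, see (\ref{hopf}). It resembles the
genus zero part of the hierarchy by which Buryak \cite{Bu} introduced descendants of boundary points
in open intersection theory. We do not use that theory.

(2) We do not determine the signs in general when orders $\ge13$ occur. Imaginary arcs are not
eliminated by (\ref{main}): they remain in the input $\Lambda$.
\end{remark}

\section{Degeneration and deformation of curves matching a moving arc}\label{s2}

\subsection{Auxiliary statements}

{\bf(1) Normal variations.} Only finitely many divisor classes occur below. Fix an integer $M$ much
larger than their anticanonical degrees. The word ``generic'' refers to a Zariski open set of
collections of $M$-jets of arcs, centers included. The conjugation-invariant collections that we use
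are Zariski dense among all collections.

To a first order deformation $\dot f$ of a map $f:\PP^1\to X$ of class $E$ we assign its {\it normal
variation} $\sigma=\dot f\wedge df$. It is a section of $f^*K^{-1}\otimes K_{\PP^1}$, a line bundle of
degree $-KE-2$. For an immersion this bundle is the normal bundle $\cN_f$. The next lemma plays the
role of the intersection estimates in \cite[Section 2]{Sh}.

\begin{lemma}\label{l1}
Let $f$ be birational onto its image, of class $E$, and let it send marked points $p_i$ to the centers
of distinct generic arcs $\{y_i=0\}$. Put $s_i=\min\{M,\ord_{p_i}(y_i\circ f)\}$, and let $\nu_p$ be the
multiplicity of the branch of $f$ at $p\in\PP^1$. Then, for every marked point $p_j$,
$$\sum_is_i+\sum_{p\ne p_j}(\nu_p-1)+\min\{\nu_{p_j}-1,1\}\ \le\ -KE-1\ .$$
\end{lemma}

{\bf Proof.} Write $\nu=\nu_{p_j}$ and $s=s_j$. Choose the coordinate $x$ on the $j$-th arc and a
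parameter $t$ at $p_j$ so that $x=t^\nu$. If $\nu\ge2$, birationality gives
$y=g(x)+at^b+\dots$, where $g$ is a polynomial, $a\ne0$ and $\nu\nmid b$.

Stratify the space of marked maps with arcs into smooth strata along which the multiplicities, the
numbers $s_i$ and the exponent $b$ are constant. Since the arcs are generic, the stratum of $f$
submerses onto the space of arcs. Hence $f$ can follow, within its stratum, the motion of the $j$-th
arc by any local vector field $V$, the other arcs being fixed. The normal variation $\sigma$ then has
order $\ge\nu_p-1$ at an unmarked point $p$, and order $\ge s_i+\nu_{p_i}-1$ at $p_i$, $i\ne j$. At
$p_j$ we have $\dot f=V\circ f+(O(t^\nu),O(t^s))$, so that
$$\sigma=(V\circ f)\wedge df+O(t^{\nu+s-1})\ .$$
By the degree count, it suffices to find $V$ such that $\sigma\ne0$ and its order at $p_j$ is at least
$s-1$ for $\nu=1$, and at least $s$ for $\nu\ge2$.

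If $\nu=1$ or $\nu\nmid s$, take $V=x^{\lceil s/\nu\rceil-1}\partial_y$. The order of $\sigma$ is
exactly $\nu\lceil s/\nu\rceil-1$, as required. If $\nu\ge2$ divides $s$, then $b>s$, and we take
$V=\partial_x+g'(x)\partial_y$. Now $(V\circ f)\wedge df$ has order $b-1\ge s$. To see that
$\sigma\ne0$, write the family, with parameter $\tau$, as $x=x_0(\tau)+t^\nu$,
$y=g_\tau(t^\nu)+O(t^b)$. Here $x_0'(0)=1$, so the coefficient of $t^{b-1}dt$ in $\sigma$ is $ab\ne0$.
\proofend

\noindent{\bf(2) Rigid curves.} By Lemma \ref{l1}, a birational map of class $E$ that matches generic
arcs with orders $n_i$ satisfies
\begin{equation}\sum n_i\le-KE-1\ .\label{ineq}\end{equation}
This also holds for the empty set of arcs. In the case of equality we call the marked map {\it rigid}.

\begin{lemma}\label{l2}
(1) A rigid map is an immersion, its contact orders are exactly $n_i$, and
$\cN_f(-\sum n_ip_i)\simeq\cO(-1)$. So rigid maps are finite in number and vary holomorphically with
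the arcs.

(2) Let rigid maps $f_1,f_2$ match disjoint sets of arcs, the first set being nonempty. Then $f_1$ is
transversal to $f_2$ at all unmarked points of $f_1$.

(3) Let distinct rigid maps $f_1,f_2$ have exactly one arc $\{y=0\}$ in common, with branches
$y=ax^l+\dots$ and $y=bx^l+\dots$ of the same contact order $l$. Then $a\ne b$.
\end{lemma}

{\bf Proof.} (1) If there is at least one arc, apply Lemma \ref{l1}. Otherwise $-KE=1$, and the curve
is a $(-1)$-curve or a nodal member of $|-K|$.

(2) Vary the last prescribed coefficient of an arc of $f_1$, say the $j$-th one. The normal variation
is a nonzero section of $\cN_{f_1}(p_j-\sum n_ip_i)\simeq\cO$, so it has no zeros as a section of this
bundle. A tangency with $f_2$ would persist, by genericity, and would force a zero.

(3) If one of the maps has another arc, the same variation of that arc changes its coefficient of
$x^l$, and leaves the other map fixed. Otherwise $a$ and $b$ are holomorphic functions of the jet
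$(x,y,y',\dots,y^{(l-1)})$ of the common arc. Sliding the marked point, we see that the two branches
solve differential equations $y^{(l)}=l!\,a$ and $y^{(l)}=l!\,b$ with the same initial data. If $a=b$
for generic jets, the equations coincide, and so do the branches. Then $f_1=f_2$.
\proofend

\noindent{\bf(3) Solitary nodes near a singular branch.}

\begin{lemma}\label{l3}
Let real immersions converge to a birational map whose only singular branch is at a real point $t=0$.
Suppose that near this point, up to additive constants, the two coordinates are $\pm t^n$ and
$\eps t+O(t^2)$, where $\eps\to0$. Then $w$ depends only on the sign of $\eps$, and is multiplied by
$(-1)^{n-1}$ when that sign changes.
\end{lemma}

{\bf Proof.} In a small upper half-disc, the first coordinate is real on $n-1$ rays. On each ray, the
imaginary part of the second coordinate has the sign of $\eps$ near $t=0$. At the outer end it has a
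fixed sign, because the limit sends only finitely many imaginary points to $\R X$. So the parity of the
number of its zeros changes on each ray together with the sign of $\eps$. The other contributions to
$w$ are constant.
\proofend

\subsection{The family and its limits}

Suppose that $k=k_1\ge3$. Write the first arc as $\{y=0\}$ in real coordinates, and include it in the
family
$$\alpha_c=\{y=cx^{k-1}\}\ ,\qquad c\in\R\ ,$$
keeping the other arcs fixed. For all but finitely many $c$ the constraints are generic, and we denote
their signed count by $W(c)$.

From now on $n_1=k-1$, and $n_2,n_3,\dots$ denote the orders of all the other arcs, real or imaginary.
Thus $\sum n_i=-KD-2$. Let $\cB$ be the space of marked birational maps of class $D$ that match the
original arcs with orders $n_i$. On its members immersed at $p_1$ we have the function
$c=(y/x^{k-1})(p_1)$, and the solutions for $\alpha_c$ form a fiber of this function. When $c$ tends to
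a value $c_*\in\R\cup\{+\infty\}$, the real solutions converge to finitely many real stable maps.

\begin{proposition}\label{p1}
Each of these limits is of one of the following types.
\begin{enumerate}
\item[(I)] A member of $\cB$. It has at most one singular branch, which is either unmarked and of
multiplicity $2$, or marked by some $p_i$ and of contact order exactly $n_i$.
\item[(II)] Two rigid maps, which divide the arcs between them, joined at an unmarked point.
\item[(III)] Two rigid maps $f_1,f_2$ joined by a contracted component that carries one marked point
$p_i$. They match the $i$-th arc with orders $\xi,\eta\ge1$, where $\xi+\eta=n_i$, and divide the other
arcs between them.
\end{enumerate}
\end{proposition}

{\bf Proof.} If $p_i$ lies on a maximal contracted subtree, then, by the argument principle, the contact
orders of the adjacent branches add up to at least $n_i$. Each nonconstant component has at most one
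such branch. By (\ref{ineq}), a component that covers a curve $C$ with degree $\delta$ supplies a total
contact of at most $\delta(-KC-1)$. Summing over the components gives $-KD-2\le-KD-\sum\delta$, that is,
$\sum\delta\le2$.

The centers of the arcs are distinct, so a contracted subtree carries at most one marked point. If
$\sum\delta=1$, stability and Lemma \ref{l1} give (I). If $\sum\delta=2$, all our inequalities are
equalities, and two nonconstant components give (II) or (III).

It remains to exclude an irreducible double cover of a rigid curve $C$. It must be ramified at every
marked point, so there are at most two marked points, and their orders $n_i$ are even. The other real
arcs have odd orders, and the imaginary arcs come in pairs. Hence $p_1$ is the only marked point,
$n_1=2l$, and the normal bundle of $C$ has degree $l-1$.

Pull back the local equations of the branches of $C$ to the nearby solutions. This gives nonzero
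sections of line bundles of degree $2l-2$. After rescaling, a subsequence converges to a nonzero section
of the pull-back of the normal bundle. Near $p_1$ the equation is $y-x^lU(x)$ with $U(0)\ne0$, while on a
nearby solution $y=O(t^{2l})$ and $x=t(t-\eps)\cdot\text{unit}$, with $0\ne\eps\to0$. Thus the section is
$$t^l(t-\eps)^l\cdot\text{unit}+O(t^{2l})\ .$$
Its coefficient of $t^{2l-1}$ has the exact order of $\eps$, and the lower ones are $O(\eps^2)$. So the
limit section vanishes to order at least $2l-1$, which exceeds its degree.
\proofend

\subsection{Deformation of a node lying at the center of an arc}

Consider a limit of type (III), with a fixed ordering of $f_1,f_2$, and put $n=\xi+\eta$. We can choose
$x$ so that it is a parameter on both branches. (For $i=1$ this is a replacement of $x$ by
$x+\text{const}\cdot y$, which does not change the function $c$.) We allow $f_1=f_2$, which can happen
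only if there are no other arcs.

\begin{proposition}\label{p2}
The nearby marked maps with smooth domain that match the arcs with orders $n_1,n_2,\dots$ are
parameterized by the small solutions $(A,B)\ne(0,0)$ of an equation
\begin{equation}a(A,B)\,A^\xi=b(A,B)\,B^\eta\ .\label{AB}\end{equation}
The functions $a,b$ are holomorphic, and their values at the origin are the nonzero leading coefficients
of the two branches. If $\theta$ denotes the common value in (\ref{AB}), the map is given on the neck by
\begin{equation}x=At+\frac Bt+A+B\ ,\qquad
y=\theta\,\frac{(1+t)^n}{t^\eta}\,e^{\psi_1(At)+\psi_2(B/t)}\ ,\label{neck}\end{equation}
with the marked point $t=-1$. The functions $\psi_1,\psi_2$ are holomorphic in a fixed disc, vanish at
$0$, and depend holomorphically on $(A,B)$.
\end{proposition}

{\bf Proof.} Forget $p_i$, and let $\cM$ be the base of the versal deformation of the stable map
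$f_1\cup f_2$, subject to the conditions at the other arcs. Then $\dim\cM\ge n+1$. Near the node, $x$ is
a double cover of a disc. Hence the universal curve has coordinates $\zeta_1,\zeta_2$ with
$$\zeta_1\zeta_2=\kappa\ ,\qquad x=x_0+\zeta_1+\zeta_2\ ,$$
where $\kappa,x_0$ are functions on $\cM$. Let $\psi_1(\zeta_1)$ be the part with positive exponents of
the Laurent series of $\log(y/\zeta_1^\xi)$ on a small fixed circle $|\zeta_1|=\text{const}$. Define
$\psi_2(\zeta_2)$ in the same way from $\log(y/\zeta_2^\eta)$. Comparing Laurent series on the two
circles, we get
$$ye^{-\psi_1-\psi_2}=\sum_{j=1}^\xi a_j\zeta_1^j+a_0+\sum_{j=1}^\eta b_j\zeta_2^j\ .$$

The $n+1$ functions $\kappa,x_0,a_0,\dots,a_{\xi-1},b_1,\dots,b_{\eta-1}$ are coordinates on $\cM$.
Indeed, a Zariski tangent vector annihilated by all of them preserves the node. It thus consists of
deformations of $f_1$ and $f_2$ that preserve all their contact conditions, and it is zero by Lemma
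\ref{l2}(1).

Put $a=a_\xi$, $b=b_\eta$, place the marked point at $(\zeta_1,\zeta_2)=(-A,-B)$, and set $t=\zeta_1/A$.
The contact condition says that $x$ vanishes at $t=-1$ and that the Laurent polynomial above is a
multiple of $(1+t)^nt^{-\eta}$. This is equivalent to (\ref{AB}) together with
\begin{equation}\begin{gathered}
\kappa=AB\ ,\qquad x_0=A+B\ ,\qquad a_0=\tfrac12\tbinom n\xi(aA^\xi+bB^\eta)\ ,\\
a_j=\tbinom n{\xi-j}aA^{\xi-j}\quad(0<j<\xi)\ ,\qquad
b_j=\tbinom n{\eta-j}bB^{\eta-j}\quad(0<j<\eta)\ .
\end{gathered}\label{coef}\end{equation}
By the implicit function theorem, (\ref{coef}) defines a point of $\cM$ as a holomorphic function of
$(A,B)$.
\proofend

If $\xi<\eta$, then $A=o(B)$ on the curve (\ref{AB}). If $\xi=\eta=l$, this curve has $l$ smooth
branches, along which $B/A$ tends to the $l$-th roots of $a(0)/b(0)$. By Lemma \ref{l2}(3), the root $1$
occurs only for $f_1=f_2$. The corresponding branch is then $A=B$ and consists of double covers of $f_1$.
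We call it the {\it false branch}. On the other branches the maps are immersed at the marked point and
have contact $2l$ there, so they are birational by (\ref{ineq}).

The construction is compatible with conjugation, which either preserves the two sides of the neck or
exchanges them. For $f_1=f_2$ both possibilities have to be counted.

\begin{lemma}\label{l4}
(1) If the sides are preserved, the real maps are given by real $A,B$. Each open quadrant whose signs are
compatible with (\ref{AB}) contains exactly one half-branch of that curve. Off the false branch,
$$w=\begin{cases}w(f_1)w(f_2),&AB<0,\\(-1)^{\min\{\xi,\eta\}-1}w(f_1)w(f_2),&AB>0.\end{cases}$$

(2) If the sides are exchanged, then $f_2=\overline f_1$, $\xi=\eta=l$, and the real maps are given by
$B=\overline A$. They form $2l$ half-branches, on which $\theta$ is alternately positive and negative.
Off the false branch, $w=(-1)^{E\overline E+1+E\circ\varphi}$, where $E$ is the class of $f_1$.
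\end{lemma}

{\bf Proof.} (1) The description of the half-branches follows by absorbing $|a/b|^{1/\xi}$ into the
coordinate $A$. The complement of the neck contributes $\mu(f_1)+\mu(f_2)$ to $\mu$, and
$C_+\circ\varphi$ is additive too.

Let $\xi\le\eta$. If $AB<0$, then $x$ is real only for real $t$, and the neck contributes nothing. If
$AB>0$, then $x$ is also real on the circle $|t|^2=B/A$, where the exponential factor in (\ref{neck}) is
$C^1$-close to $1$. For $\xi<\eta$ this circle is large and $y\sim\theta t^\xi$ on it. For $\xi=\eta$ we
have $y\sim\theta(t+2+1/t)^\xi$, and $t+2+1/t$ runs over an ellipse with foci $0$ and $4$. In both cases
$\arg y$ changes monotonically by $\xi\pi$ along the upper semicircle. Hence $y$ is real at exactly
$\xi-1$ of its interior points.

(2) Here $b=\overline a$, and (\ref{AB}) becomes $\im(aA^l)=0$, which gives the half-branches. The real
circle is $|t|=1$. On it, the pair $(x/|A|,(y/\theta)^{1/l})$ is $C^1$-close to
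$$\big(2\re(A(1+t))/|A|,\ 2+2\re t\big)\ .$$
This is a nondegenerate ellipse, because $A/|A|$ has an imaginary limit off the false branch. So the real
circle is embedded. After a small equivariant smooth perturbation, the number of double points of the
curve is congruent to $p_a(D)$ modulo $2$. The imaginary ones come in pairs, and the real ones are all
solitary. Therefore
$$\mu\equiv p_a(E+\overline E)\equiv E\overline E+1\pmod2\ .$$
Finally, $C_+$ converges to the whole image of $f_1$, so $C_+\circ\varphi=E\circ\varphi$.
\proofend

\section{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s3}

{\bf(1) The family $\cB$ near a limit of type (I).} Let ${\mathcal E}\subset f^*T_X$ be the subsheaf
generated near each $p_i$ by $t\partial_x$ and $t^{n_i}\partial_y$. The tangent and obstruction spaces of
$\cB$ at $f$ are $H^0(\cN)$ and $H^1(\cN)$, where
$$\cN={\mathcal E}\big/df\big(T_{\PP^1}(-\textstyle\sum p_i)\big)\ ,\qquad
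\deg\cN=-KD-2-\sum n_i=0\ .$$
The sheaf $\cN$ is locally free at the marked points. This holds even at a singular branch, since there
the contact order is exactly $n_i$. So $\cN\simeq\cO$, unless $f$ has an unmarked singular branch, in
which case $\cN\simeq\cO(-1)\oplus\C$. In both cases $\cB$ is a smooth curve. Let $\tau$ be a real local
parameter on it.

The normal variation $\partial_\tau f\wedge df$ vanishes to order at least $n_i$ at each $p_i$, and this
exhausts its degree. It is not identically zero, since the image curve moves. Hence it equals
$\tau^{q-1}$, for some $q\ge1$, times a section with divisor exactly $\sum n_ip_i$. We have $q=1$ if
$\cN\simeq\cO$. If $f$ is immersed at $p_1$, reading this variation at $p_1$ shows that $c-c_*$ has order
$q$ in $\tau$.

If the branch at a marked point $p_i$ is singular, write the family as $y=\pm t^{n_i}$,
$x=\eps(\tau)t+O(t^2)$. The normal variation is $\pm n_i\eps'(\tau)t^{n_i}dt+\dots$, so $\eps'(0)\ne0$.

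If an unmarked branch is singular, write the family as $x=x_0(\tau)\pm t^2$,
$y=y_0(\tau)+\eps(\tau)t+O(t^2)$. The tangent vector to $\cB$ is the torsion section of $\cN$,
represented by a multiple of $t^{-1}\partial_tf$. So $x'_0(0)\ne0$. At $t=0$ the normal variation equals
$x'_0\eps\,dt$, and therefore $\eps$ has order $q-1$.

\smallskip

{\bf(2) The function $W(c)$ is constant.} Let $c_*$ be finite. We check that the solutions near each
limit contribute equally for $c<c_*$ and for $c>c_*$. The limits that are singular at $p_1$, or are of
type (III) with $i=1$, occur only at infinity, as we shall see in step (3).

Let the limit be of type (I). For an immersion, $q=1$ and the sign is constant. For a singular branch at
$p_i$, $i\ne1$, this point is real, being the only singular one. So $n_i$ is odd, $q=1$, and the sign is
constant by Lemma \ref{l3}. For an unmarked singular branch, Lemma \ref{l3} shows that the sign changes
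at $\tau=0$ exactly when $q$ is even. So there is either one solution on each side of $c_*$, with the
same sign, or a pair of solutions with opposite signs on one side.

Let the limit be of type (II). The two branches at the node are transversal by Lemma \ref{l2}(2). The
normal bundle of the nodal immersed curve, twisted by $-\sum n_ip_i$, is trivial on both components. So
the deformation space is a smooth curve, whose tangent vector is a nowhere vanishing section of this
bundle. This vector smooths the node and changes $c$. There is one solution on each side of $c_*$, and
its sign is $w(f_1)w(f_2)$.

Let the limit be of type (III) with $i\ne1$. Conjugation preserves the component containing $p_1$, and
hence all the components. So $p_i$ is real and $n=\xi+\eta$ is odd. Let $\xi<\eta$. By (\ref{coef}), the
vector $\partial/\partial B$ at the origin preserves the node, and it changes $y$, at fixed $x$, by
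$$-\xi ax^{\xi-1}+\dots\quad\text{on}\ f_1\ ,\qquad \xi bx^{\eta-1}+\dots\quad\text{on}\ f_2\ .$$
As in the proof of Lemma \ref{l2}(2), these variations have no further zeros beyond the prescribed ones.
Hence $\partial c/\partial B\ne0$, and $c-c_*\sim\text{const}\cdot B$ on the curve (\ref{AB}). Now apply
Lemma \ref{l4}(1). If $\xi$ is odd, there is one half-branch for each sign of $B$, and $w=w(f_1)w(f_2)$
on both. If $\xi$ is even, the two half-branches have the same sign of $B$ and opposite signs of $A$, and
their contributions cancel.

\smallskip

{\bf(3) The value of $W(c)$ for $c\gg0$.} Near a limit of type (I) singular at $p_1$, we have
$c=\pm\eps^{-n_1}$, where $\eps$ is a parameter on $\cB$ and $n_1=k-1$ is even. So there are either no
nearby real solutions, or two solutions with opposite signs of $\eps$. They cancel by Lemma \ref{l3}.

Near a limit of type (III) with $i=1$, the number $n=\xi+\eta=k-1$ is even, and (\ref{neck}) gives
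$$c\sim\frac{(-1)^\eta\,\theta}{(A-B)^n}\ .$$
This tends to infinity on every branch except the false one. We sum over ordered pairs $(f_1,f_2)$ and
the half-branches on which $c\to+\infty$, so that each solution is counted twice. Suppose first that
$f_1\ne f_2$, and use Lemma \ref{l4}.
\begin{itemize}
\item If the sides are preserved and $\xi,\eta$ are odd, there are two half-branches, with opposite signs
of $\theta$. The contribution is $w(f_1)w(f_2)$.
\item If the sides are preserved and $\xi,\eta$ are even, there are either no half-branches or four, all
with the same sign of $\theta$. Two have $AB>0$ and two have $AB<0$. The contribution is zero.
\item If the sides are exchanged, then $\xi=\eta=l=(k-1)/2$, and $(A-B)^n$ has the constant sign $(-1)^l$.
So $c\to+\infty$ on the $l$ half-branches with $\theta>0$. The contribution is
$l(-1)^{E\overline E+1+E\circ\varphi}$.
\end{itemize}

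For $f_1=f_2$, the sum of the applicable expressions is still correct. Indeed, they formally include the
false branch $A=B\in\R$ twice. With preserved sides, they include its half-branches with
$(-1)^l\theta>0$, with the sign $(-1)^{l-1}$. With exchanged sides, they include its half-branches with
$\theta>0$, with the sign $(-1)^l$; here we use $E^2\equiv KE\equiv l+1\pmod2$ and
$E\circ\varphi=2\,C_+\circ\varphi=0$. Since $\theta\sim aA^l$, these two numbers of half-branches are
equal, and the false terms cancel.

With exchanged sides there can be no other real arcs, and $f_1$ takes one arc from each of the $m$
conjugate pairs, in any of $2^m$ ways. We conclude by induction on $\sum(k_i-1)$ that $W_D(\bk;\bl)=W(0)$
does not depend on the generic constraints. Moreover, the series
$$\Omega=\sum_{D,\ \bk,\ \bl}W_D(\bk;\bl)\,Q^Dv_\bl\,\frac{u_{k_1}\cdots u_{k_r}}{r!}$$
in the variables $u_1,u_3,u_5,\dots$ satisfies, with $\partial_k=\partial/\partial u_k$,
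\begin{equation}\partial_k\Omega=\frac12\sum_{\substack{\xi+\eta=k-1\\ \xi,\,\eta\ \text{odd}}}
\partial_\xi\Omega\cdot\partial_\eta\Omega+\gamma_{(k-1)/2}\ ,\qquad k\ge3\ .\label{rec}\end{equation}

\smallskip

{\bf(4) Proof of Theorem \ref{t1}.} Put $\lambda=\partial_1\Omega$ and
$Y=\sum_{j\ge0}\partial_{2j+1}\Omega\cdot h^{j+1}$. Then (\ref{rec}) reads
$Y=\lambda h+Y^2/2+\sum\gamma_lh^{l+1}$. Comparing with (\ref{P}), we obtain
\begin{equation}\partial_k\Omega=P_k(\lambda)\ ,\qquad
\partial_k\lambda=P'_k(\lambda)\,\partial_1\lambda\ .\label{hopf}\end{equation}
The first equation settles the case $r=1$. The second one implies
$\partial_k\big(G(\lambda)\partial_1\lambda\big)=\partial_1\big(G(\lambda)P'_k(\lambda)\partial_1\lambda\big)$
for every polynomial $G$. By induction on $r\ge2$,
$$\partial_{k_1}\cdots\partial_{k_r}\Omega=\partial_1^{\,r-2}\Big(\partial_1\lambda\cdot
\prod_{i=1}^rP'_{k_i}(\lambda)\Big)\ .$$
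For $u_3=u_5=\dots=0$ we have $\lambda=\Lambda(u_1)$, and (\ref{main}) follows.
\proofend

{\bf(5) Proof of Theorem \ref{t2}.} In the plane the degree is determined by $\bk$, so we can put $Q=1$.
With $v_1=v_2=\dots=0$, we have
$$\Lambda=\sum_{d\ge1}W_d\frac{u^{3d-2}}{(3d-2)!}\ ,$$
$$1-2\sum_l\gamma_lh^{l+1}=1+\sum_{d\ge1}(-1)^d(3d-1)N_d(3d-1)h^{3d}=1-2h^3+5h^6-\dots\ ,$$
since an arc has one tangent line and one osculating conic. Differentiating (\ref{P}) gives
$$\sum_{j\ge0}P'_{2j+1}(\lambda)h^j=(1-2\lambda h-2h^3+5h^6-\dots)^{-1/2}\ .$$
Thus all exponents of $\lambda$ in $P'_{2j+1}$ are congruent to $j$ modulo $3$, and
$$P'_1=1\ ,\qquad P'_3=\lambda\ ,\qquad P'_5=\tfrac32\lambda^2\ ,\qquad P'_7=\tfrac52\lambda^3+1\ ,\qquad
P'_9=\tfrac{35}8\lambda^4+3\lambda\ ,$$
$$P'_{11}=\tfrac{63}8\lambda^5+\tfrac{15}2\lambda^2\ ,\qquad
P'_{13}=\tfrac{231}{16}\lambda^6+\tfrac{35}2\lambda^3-1\ .$$
In particular $W_5(13,1)=P'_{13}(0)=-1$, which is statement (3).

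For $k\equiv1,3,5\pmod6$, the polynomial $P'_k$ is divisible by $1,\lambda,\lambda^2$, respectively. Since
$\Lambda=u+\dots$, the product $\prod P'_{k_i}(\Lambda)$ is divisible by $u^{r-r_++r_-}$. If $r_+-r_-<2$,
this exponent exceeds $r-2$, and statement (1) follows from (\ref{main}).

We have $r_+-r_-\equiv\sum k_i\equiv2\pmod3$, so $e$ is an integer. We now use that
\begin{equation}W_d>0\ ,\qquad\log W_d=3d\log d+O(d)\label{iks}\end{equation}
(see \cite{IKS1} and \cite[Section 2.4]{IKS2}). If all $k_i\le11$, every factor in (\ref{main}) has
nonnegative coefficients, and the coefficient of $u^{r-r_++r_-}$ in $\prod P'_{k_i}(\Lambda)$ is at least
$1$. Multiplying it by the coefficient of $u^{3e-3}$ in $\Lambda'$, we get (\ref{low}). By (\ref{iks}),
$\log(W_e/(3e-3)!)=O(e)$. Since $e\le d$ and $(3d-1)/11\le r\le3d-1$, it follows that
$$\log W_d(\bk)\ge r\log d-O(d)\ .$$

As $W_d(\bk)\le N_d(\bk)$, it remains to bound $N_d(\bk)$ from above. We may assume that $r\ge3$. After
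fixing three marked points, the solutions are isolated zeros of $\sum(k_i+1)$ equations on
$\PP^{3d+2}\times(\PP^1)^{r-3}$. Each arc can be represented by an algebraic curve of degree at most $10$.
So it gives at most $12$ equations, which have degree at most $10$ in the coefficients of the map and at
most $10d$ in its own marked point, and do not involve the other marked points. The multihomogeneous
B\'ezout inequality yields $N_d(\bk)\le10^{3d+2}(120d)^{r-3}$. This completes the proof of statement (2).
\proofend

{\bf(6) Proof of Theorem \ref{t3}.} If $b$ of the orders $k_i$ equal $3$ and the others equal $1$, the
right-hand side of (\ref{main}) is, on any surface,
\begin{equation}\frac1{b+1}\cdot\frac{d^{\,r-1}}{du^{r-1}}\,\Lambda(u)^{b+1}\Big|_{u=0}\ .
\label{three}\end{equation}
On the hyperboloid, the usual Welschinger invariant of an ample bidegree $(d_1,d_2)$ with $m$ pairs of
conjugate points is positive for all $0\le m<d_1+d_2$ (see \cite{IKS1} and \cite[Section 3.2]{IKS2}). The
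same holds for the two fiber classes, and no other class contributes to $\Lambda$. So it suffices to find
one nonzero term of (\ref{three}).

For $D=(d_1,d_2)$, relation (\ref{dim}) gives $2(d_1+d_2-b-1)=r-1+2m$. Hence $d_1+d_2-b\ge m+2$. We can
therefore subtract $b$ fiber classes from $D$ and leave an ample class that takes all $m$ pairs. This
decomposition gives the required term.
\proofend

\section{Examples}\label{s4}

For $m$ arcs of order $3$ and two simple points in the plane, formula (\ref{three}) gives
$$W_{m+1}(3^m,1,1)=m!\ ,$$
which is the statement in the abstract.

For cubics and quartics we only need $W_1=W_2=1$, $W_3=8$ and $W_4=240$. The invariants of quartics with
at least one arc of order greater than $1$ are as follows.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$3,1^8$&$3^2,1^5$&$3^3,1^2$&$5,1^6$&$5,3,1^3$&$7,1^4$&$7,3,1$&$9,1^2$&$11$\\ \hline
$99$&$30$&$6$&$45$&$9$&$16$&$1$&$3$&$-2$\\ \hline
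\end{tabular}
\end{center}
The remaining two, $W_4(5,5,1)$ and $W_4(5,3,3)$, vanish by Theorem \ref{t2}(1).

For cubics, Theorem \ref{t1} says that $W_3(\bk)$ equals the number of simple points among the
constraints. This can be checked directly. The cubics that meet the arcs with the prescribed
multiplicities form a pencil with $r+1$ distinct real base points. Computing $\chi(\R\PP^2)=1$ along this
pencil shows that its real nodal members have signed count $r$. For each arc of order greater than $1$,
one of these members has a non-solitary node at the center of the arc, and it is not a solution. Removing
these members leaves the stated number. In particular $W_3(3,1^5)=5$, so the value $r_1-r_3$ given in the
last section of the arXiv version of \cite{Sh} should read $r_1$.

\end{document}
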